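# A short proof of finite generation for the cohomology of smash products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch, Jaklitsch, Nguyen, Oswald, Plavnik, Shepler and Wang state three finite generation theorems for the cohomology of a smash product $R\rtimes K$. We treat all three with one explicit resolution. We prove the first at full strength and the third under weaker hypotheses. We prove the second whenever the equivariant Koszul resolution on which its original proof rests exists. That proof quotes a lemma saying that such a resolution always exists, and we give a counterexample to this lemma. We do not settle the remaining cases of the second theorem.

## 1. Known and new results

Let $k$ be a field. For an augmented algebra $A$ and a left module $N$, write $H(A,N)=\operatorname{Ext}^*_A(k,N)$. This is a right $H(A,k)$-module under the Yoneda product. A finite-dimensional $A$ *has fgc* if $H(A,k)$ is a finitely generated algebra and $H(A,N)$ is a finitely generated module over it for every finite-dimensional $N$.

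A *deformation sequence* $Z\subset Q\to R$ consists of:

- an augmented algebra $Q$ of finite global dimension;
- a smooth, finitely generated central subalgebra $Z$ over which $Q$ is finite and flat;
- the quotient $R=Q/\mathfrak mQ$, where $\mathfrak m$ is the augmentation ideal of $Z$.

Throughout, $K$ is a finite-dimensional Hopf algebra, $R$ is a finite-dimensional augmented $K$-module algebra, and $A=R\rtimes K$. A deformation sequence is *equivariant* if it consists of $K$-module algebras and $K$-linear maps.

### Previous results

Friedlander and Suslin [FS] proved that every finite-dimensional cocommutative Hopf algebra has fgc. Negron and Pevtsova [NP], extending Gulliksen [G], showed that an algebra admitting a deformation sequence has fgc. Equivariant deformations were used for Drinfeld doubles in [FN] and [N].

Building on this work, the three main theorems of [A+] assert that $A$ has fgc in each of the following cases.

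**(A)** [A+, Theorem 3.8] $K$ is semisimple and $R$ admits a deformation sequence.

**(B)** [A+, Theorem 4.11] $K$ is cocommutative and $R$ admits an equivariant deformation sequence.

**(C)** [A+, Theorem 5.9] $K$ admits a deformation sequence of Hopf algebras $W\subset \widetilde K\to K$, and $R$ admits a $\widetilde K$-equivariant deformation sequence in which $W$ acts trivially on $Q$ and $\widetilde K$ acts trivially on $Z$.

I know of no other proofs of these statements.

### Koszul models

Put $U=\mathfrak m/\mathfrak m^2$. Let $\Lambda$ be the exterior algebra on $U$, with $U$ in homological degree $1$ and zero differential. It is a $Z$-algebra through $Z\to k$.

A *Koszul model* is a nonnegatively graded dg $Z$-algebra $\mathcal K$, flat over $Z$ in each degree, with a dg $Z$-algebra map $\mathcal K\to\Lambda$ such that the induced maps
$$\mathcal K\to k\qquad\text{and}\qquad k\otimes_Z\mathcal K\to\Lambda$$
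are quasi-isomorphisms. It is *equivariant* if $Z\to\mathcal K\to\Lambda$ are maps of dg $K$-module algebras. This is essentially [N, Definition 3.2].

Any linear section $s:U\to\mathfrak m$ gives a Koszul model, namely $\widehat Z\otimes\Lambda$ with $\partial u=s(u)$, where $\widehat Z=\varprojlim Z/\mathfrak m^j$. Indeed, $\widehat Z$ is flat over $Z$ and regular local, and $s$ takes a basis of $U$ to a regular system of parameters. This model is equivariant if $K$ acts trivially on $Z$, or if $K$ is cocommutative and $s$ is $K$-linear.

### What is proved here

**Theorem 1.** *Suppose that $K$ has fgc and that $Z\subset Q\to R$ is an equivariant deformation sequence. Assume either*

1. *$K$ acts trivially on $Z$; or*
2. *$K$ is cocommutative and $Z$ has an equivariant Koszul model.*

*Then $H(A,N)$ is a Noetherian $H(A,k)$-module for every finite-dimensional $A$-module $N$. In particular, $A$ has fgc.*

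**Theorem 2.** *The same conclusion holds if $K$ is semisimple and $R$ admits a deformation sequence, not necessarily equivariant.*

The last sentence of Theorem 1 follows from the preceding one because a connected graded right Noetherian algebra is finitely generated.

Theorem 2 gives **(A)**.

Theorem 1(1) gives **(C)** by being applied twice. First apply it to $W\subset\widetilde K\to K$, with the trivial Hopf algebra acting, to see that $K$ has fgc. Since $W$ acts trivially on $Q$, the action of $\widetilde K$ on $Q$ factors through $K$. Now apply the theorem to $Z\subset Q\to R$. In particular, the deformation sequence for $K$ in (C) can be replaced by the assumption that $K$ has fgc.

Theorem 1(2) and [FS] give **(B) whenever an equivariant Koszul model exists**. This includes every case in which $\mathfrak m\to U$ splits $K$-linearly. It therefore includes characteristic zero, where $K$ is semisimple. It also includes the cocommutative applications in [A+, §§6.2–6.5], where $Z$ is generated by $K$-eigenvectors or by a single $K$-stable homogeneous component.

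**I do not prove (B) without this hypothesis.** The proof in [A+] uses such a model too. It takes its existence from [N, Lemma 3.1], which asserts that one always exists, and with that lemma Theorem 1 would give all of (B). Section 4 shows that the lemma is false, as is the formality statement deduced from it. As far as I know, the remaining cases of (B) are open.

### What is simpler

The proof of Theorem 1 uses one resolution, Nakayama's lemma and one spectral sequence. Theorem 2 then follows by averaging. We do not need the following ingredients of [A+]:

- the completion of $Q$ and the bound on its global dimension;
- the finiteness theorems of [NP] and [N];
- derived endomorphism algebras and their homotopy isomorphisms;
- the reformulations of fgc with coefficients in dg algebras;
- the flatness and global dimension of $Q\rtimes\widetilde K$.

For (A) and (C) we use only textbook algebra. For (B) we also use [FS], which is the case $R=k$, and one classical fact.

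**Integrality** [M, Theorem 4.2.1]. *If $K$ is finite-dimensional and cocommutative, every commutative $K$-module algebra $S$ is integral over $S^K$.*

If $S$ is finitely generated, it follows that $S$ is finite over $S^K$. Then $S^K$ is finitely generated by the Artin–Tate lemma.

Our resolution is an equivariant form of the universal resolution of Avramov and Buchweitz [AB]. The use of Koszul models and of the complex $T$ below follows [N]. The Nakayama argument goes back to Gulliksen, the spectral sequence argument to Evens, and the averaging argument to Hilbert. The simplification comes from letting the invariant cohomology operators act as actual chain maps on a projective resolution over $A$.

## 2. Proof of Theorem 1

Fix an equivariant Koszul model $\mathcal K$, with trivial action in case (1). We let $K$ act diagonally on tensor products. Every interchange of tensor factors in Step 1 involves a factor built from $\mathcal K$, $U$ or $U^*$. These interchanges are $K$-linear, by triviality of the action in case (1) and by cocommutativity in case (2).

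Let $u_1,\dots,u_n$ be a basis of $U$, and let $\chi_1,\dots,\chi_n$ be the dual basis. Put
$$S=\operatorname{Sym}(U^*)=k[\chi_1,\dots,\chi_n],$$
with each $\chi_i$ in cohomological degree $2$. In both cases $S^K$ is finitely generated and $S$ is finite over it. In case (1) this is because $S^K=S$.

### Step 1. A resolution on which $S$ and $K$ act

Let $\Gamma$ be the graded dual of $S$, with $S$ acting by the transpose of multiplication. Define
$$T=\Gamma\otimes\Lambda,\qquad \partial(\gamma\otimes\lambda)=\sum_i\chi_i\gamma\otimes u_i\lambda .$$
This is a right dg $\Lambda$-module containing $\Lambda=\Gamma_0\otimes\Lambda$, and $S$ acts on it by $\Lambda$-linear chain maps. The differential is $K$-linear because $\sum_i\chi_i\otimes u_i$ is invariant.

The augmentation $T\to k$ is a quasi-isomorphism. For $n=1$ it is the periodic resolution over $k[u]/(u^2)$, and in general it is a tensor product of $n$ of these.

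Let $E=Q\otimes_Z\mathcal K$. We have maps of augmented dg $K$-module algebras
$$E\longrightarrow R\otimes\Lambda\longrightarrow R .$$
Their composite is a quasi-isomorphism because $Q$ is flat over $Z$.

Write $E^+$ for the augmentation ideal, and let
$$P=\bigoplus_{j\ge0}E\otimes(E^+[1])^{\otimes j}\longrightarrow k$$
be the bar resolution over $E$. Its differential is $K$-linear. The functor $-\otimes_EP$ preserves quasi-isomorphisms, as one sees by filtering by $j$. Set
$$F=(R\otimes T)\otimes_EP,\qquad \overline F=(R\otimes\Lambda)\otimes_EP\subset F .$$
Both are nonnegatively graded complexes of free left $R$-modules with compatible $K$-action, hence complexes of $A$-modules. The quasi-isomorphisms
$$F\longrightarrow R\otimes_EP\longleftarrow P$$
are compatible with the augmentations, so $F$ is a resolution of $k$.

The algebra $S$ acts on $F$ by $R$-linear chain maps, and the action map $S\otimes F\to F$ is $K$-linear. Therefore **$S^K$ acts on $F$ by $A$-linear chain maps.**

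### Step 2. $H(R,N)$ is finitely generated over $S$

Since $\mathcal K$ is flat over $Z$, the complex $P$ is a flat resolution of $k$ over $Q$. Apply $-\otimes_EP$ to the quasi-isomorphism
$$R\otimes_QE=R\otimes(k\otimes_Z\mathcal K)\longrightarrow R\otimes\Lambda .$$
We obtain a quasi-isomorphism $R\otimes_QP\to\overline F$.

The algebra $Q$ is Noetherian of finite global dimension. So $k$ has a finite resolution $P'$ by finitely generated projective $Q$-modules. A comparison map $P'\to P$ gives quasi-isomorphisms
$$R\otimes_QP'\longrightarrow R\otimes_QP\longrightarrow\overline F,$$
the first because flat resolutions compute Tor. The composite is a quasi-isomorphism between nonnegatively graded complexes of projective $R$-modules, hence a homotopy equivalence. Thus $\operatorname{Hom}_R(\overline F,N)$ has finite-dimensional total cohomology.

Now put $D=\operatorname{Hom}_R(F,N)$, so that $H(D)=H(R,N)$. Ignoring differentials, $F=\Gamma\otimes\overline F$. Hence, as graded $S$-modules,
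$$D=S\otimes\operatorname{Hom}_R(\overline F,N).$$
Let $D_i=D/(\chi_1,\dots,\chi_i)D$. Then $D_0=D$, and restriction to $\overline F$ identifies $D_n$ with the complex $\operatorname{Hom}_R(\overline F,N)$. There are exact sequences of complexes of $S$-modules
$$0\to D_{i-1}[-2]\xrightarrow{\ \chi_i\ }D_{i-1}\to D_i\to0 .$$
Their long exact sequences give embeddings
$$H(D_{i-1})/\chi_iH(D_{i-1})\hookrightarrow H(D_i).$$
If $H(D_i)$ is finitely generated over $S$, then so is the left side, and so is $H(D_{i-1})$ by the graded Nakayama lemma. Descending induction from $i=n$ shows that $H(R,N)$ is finitely generated over $S$. It is therefore finitely generated over $S^K$.

### Step 3. Cohomology of $K$ with these coefficients

Put
$$C=S^K\otimes H^{\mathrm{even}}(K,k).$$
The algebra $H(K,k)$ is graded-commutative and finitely generated. So $C$ is commutative and Noetherian, and $H(K,k)$ is finite over its even part.

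*Claim. Let $M$ have commuting actions of $K$ and $S^K$, and be finitely generated over $S^K$. Then $H(K,M)$ is finitely generated over $C$.*

Let $J$ be the Jacobson radical of $K$. The finite filtration by the submodules $J^iM$ and the long exact sequences reduce us to the case $JM=0$. Consider the action map
$$(K/J)\otimes M\longrightarrow M,$$
where $K$ acts on the first factor of the source and $S^K$ on the second. It is linear for both actions. It splits over $K$, because $K/J$ is semisimple. It therefore induces a surjection of $C$-modules
$$H(K,K/J)\otimes M\twoheadrightarrow H(K,M).$$
The source is finitely generated because $K$ has fgc. This proves the claim.

### Step 4. Passing to $A$

We recall a standard adjunction, valid for any finite-dimensional Hopf algebra $K$. Let $\sigma$ be the antipode. For $A$-modules $X$ and $N$, the space $\operatorname{Hom}_R(X,N)$ is a left $K$-module under
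$$(h\cdot f)(x)=h_{(2)}\,f\bigl(\sigma^{-1}(h_{(1)})x\bigr).\tag{1}$$
For a $K$-module $Y$, make $X\otimes Y$ an $A$-module by letting $R$ act on $X$ and $K$ act diagonally. The tensor–Hom adjunction restricts to
$$\operatorname{Hom}_A(X\otimes Y,N)\cong\operatorname{Hom}_K\bigl(Y,\operatorname{Hom}_R(X,N)\bigr).\tag{2}$$
In particular, $X\otimes Y$ is projective over $A$ if $X$ is projective over $R$ and $Y$ is projective over $K$.

Let $L\to k$ be a projective resolution over $K$. Then $F\otimes L\to k$ is a projective resolution over $A$. Given $s\in S^K$ and an even class $\zeta\in H(K,k)$, represent $\zeta$ by a chain endomorphism $\tilde\zeta$ of $L$. Then $s\otimes\tilde\zeta$ is an $A$-linear chain endomorphism of $F\otimes L$. This defines an algebra map
$$C\longrightarrow H\bigl(\operatorname{End}_A(F\otimes L)\bigr)=H(A,k),$$
through which $C$ acts on $H(A,N)$ by precomposition.

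By (2), $H(A,N)$ is the total cohomology of the first quadrant double complex $\operatorname{Hom}_K(L,D)$. For homogeneous $s$ and $\zeta$, precomposition with $s\otimes\tilde\zeta$ is a bihomogeneous map of this double complex. Hence the spectral sequence
$$\mathsf E_2^{p,q}=H^p\bigl(K,H^q(R,N)\bigr)\Longrightarrow H^{p+q}(A,N)$$
is one of $C$-modules, and the action on $\mathsf E_2$ is that of Step 3.

By Steps 2 and 3, $\mathsf E_2$ is a Noetherian $C$-module. So is its subquotient $\mathsf E_\infty$. The filtration of $H(A,N)$ is finite in each degree, so lifts of bihomogeneous generators of $\mathsf E_\infty$ generate $H(A,N)$. Thus $H(A,N)$ is Noetherian over $C$, and hence over $H(A,k)$. ∎

## 3. Proof of Theorem 2

Theorem 1(1), with the trivial Hopf algebra acting, shows that $H(R,N)$ is Noetherian over $H(R,k)$.

Since $K$ is semisimple, it has a left integral $t$ with $\epsilon(t)=1$. Using (1), put $\rho(f)=t\cdot f$. By (2) with $Y=k$, this projects the $R$-linear maps between any two $A$-modules onto the $A$-linear maps. By (1), $\rho$ commutes with composition, on either side, with $A$-linear maps.

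Let $X\to k$ be a projective resolution over $A$. It is also one over $R$, since $A$ is free as a left $R$-module. Applying $\rho$ to $\operatorname{Hom}_R(X,N)$ and $\operatorname{End}_R(X)$ gives maps on cohomology with
$$\rho\bigl(\operatorname{res}(x)\,e\bigr)=x\,\rho(e),\qquad \rho(1)=1,$$
for $x\in H(A,N)$ and $e\in H(R,k)$. Consequently, every $H(A,k)$-submodule $I\subset H(A,N)$ satisfies
$$I=\rho\bigl(\operatorname{res}(I)\,H(R,k)\bigr).$$
A strictly increasing chain of submodules of $H(A,N)$ therefore gives a strictly increasing chain of submodules of $H(R,N)$. Hence $H(A,N)$ is Noetherian. ∎

## 4. Equivariant Koszul models need not exist

This section is not used in the proofs above. It explains the hypothesis in Theorem 1(2). The obstruction is analogous to the nonzero differentials for split group extensions studied by Totaro [T].

Let $\operatorname{char}k=2$, and let the group $\langle g\rangle$ of order two act on $Z=k[x,y,z]$ by
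$$gx=y,\qquad gy=x,\qquad gz=z+xy .$$
This action occurs in an equivariant deformation sequence. Take $Q=k[x^{1/2},y^{1/2},z^{1/2}]$, with $g$ acting on its generators by the same formulas.

**Proposition 3.** *Let $\mathcal K\to k$ be an equivariant quasi-isomorphism of nonnegatively graded dg $Z$-algebras, with $\mathcal K$ flat over $Z$ in each degree. Put $\overline{\mathcal K}=k\otimes_Z\mathcal K$. Then neither $\overline{\mathcal K}$ nor $\operatorname{RHom}_{\overline{\mathcal K}}(k,k)$ can be joined by equivariant quasi-isomorphisms to a complex with zero differential.*

*Proof.* Write $\nu=1+g$, so that $\nu^2=0$. In any complex of $k\langle g\rangle$-modules, suppose that $c$ is a $1$-cycle and $\nu c=\partial w$. Then $\nu w$ is a cycle, and its class in $H_2/\nu H_2$ depends only on the homology class of $c$. This operation is natural for equivariant chain maps, and it vanishes if the differential is zero. We show that it is nonzero for $\overline{\mathcal K}$.

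Choose $a,c\in\mathcal K_1$ with $\partial a=x$ and $\partial c=z$. Put $b=ga$, so that $\partial b=y$. Since $\mathcal K$ is exact in positive degrees, we can choose $w$ and then $e$ with
$$\partial w=\nu c+xb,\qquad \partial e=\nu w+ab .$$
The first right side is a cycle because $\nu z=xy$. The second is a cycle because $\partial(\nu w)=xb+ya=\partial(ab)$. In $\overline{\mathcal K}$, therefore, $c$ is a cycle, $\nu c=\partial w$, and $\nu w$ is homologous to $ab$.

Ordered products of $a,b,c$ define a chain map from the ordinary Koszul complex on $x,y,z$ to $\mathcal K$. This is a comparison of flat resolutions of $k$, so it remains a quasi-isomorphism modulo $\mathfrak m$. Thus $ab,ac,bc$ give a basis of $H_2(\overline{\mathcal K})$.

The element $g$ exchanges the classes of $ac$ and $bc$. It fixes the class of $ab$, because $ab+ba$ is a cycle in $\mathcal K$ and hence a boundary. So $\nu H_2$ is spanned by the class of $ac+bc$, and does not contain that of $ab$. This proves the first assertion.

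The complex $\operatorname{RHom}_{\overline{\mathcal K}}(k,k)$ is dual to the bar construction $B$ of $\overline{\mathcal K}$. Forgetting $g$, the dg algebra $\overline{\mathcal K}\simeq k\otimes^{\mathbf L}_Zk$ is quasi-isomorphic to $\Lambda$. Hence $H(B)$ is finite-dimensional in each degree and zero in odd degrees. It thus suffices to prove the second assertion for $B$. Moreover $H_2(B)=U$, and the reduced coproduct identifies $H_4(B)$ equivariantly with the symmetric tensors in $U\otimes U$.

For complexes with $H_3=0$ there is a similar natural operation from invariant classes in $H_2$ to $H_4/\nu H_4$. Given a representing cycle $c'$, solve $\partial w'=\nu c'$ and $\partial v'=\nu w'$, and take the class of $\nu v'$. This operation also vanishes if the differential is zero. In $B$ we may take
$$c'=[c],\qquad w'=[w],\qquad v'=[a|b]+[e].$$
The class of $\nu v'$ corresponds to $x\otimes y+y\otimes x$. The image of $\nu$ on symmetric tensors is spanned by
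$$x\otimes x+y\otimes y\qquad\text{and}\qquad (x+y)\otimes z+z\otimes(x+y).$$
So the operation is nonzero. ∎

The proposition also covers resolutions over $\widehat Z$, since $\widehat Z$ is flat over $Z$.

Its first assertion contradicts [N, Lemma 3.1], quoted as [A+, Lemma 4.7(ii)]. The construction in [N] ends with a projection that kills the higher generators, and this projection need not commute with the differential.

Its second assertion contradicts the formality statement [N, Lemma 5.2], quoted as [A+, Lemma 4.7(iii)] and used in the proof of (B). Indeed, $\mathcal K\otimes_Z\mathcal K^{\mathrm{op}}\to\overline{\mathcal K}$ is an equivariant quasi-isomorphism, which identifies the derived endomorphism algebra in that statement with $\operatorname{RHom}_{\overline{\mathcal K}}(k,k)$.

The example refutes these lemmas. It does not refute (B) itself or the main theorem of [N].

## References

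Numbering in [A+] and [N] refers to the arXiv versions.

[A+] N. Andruskiewitsch, D. Jaklitsch, V. C. Nguyen, A. Oswald, J. Plavnik, A. V. Shepler and X. Wang, *On the finite generation of the cohomology of bosonizations*, arXiv:2506.05267.

[AB] L. L. Avramov and R.-O. Buchweitz, *Homological algebra modulo a regular sequence with special attention to codimension two*, J. Algebra 230 (2000), 24–67.

[FN] E. M. Friedlander and C. Negron, *Cohomology for Drinfeld doubles of some infinitesimal group schemes*, Algebra Number Theory 12 (2018); arXiv:1709.09217.

[FS] E. M. Friedlander and A. Suslin, *Cohomology of finite group schemes over a field*, Invent. Math. 127 (1997), 209–270.

[G] T. H. Gulliksen, *A change of ring theorem with applications to Poincaré series and intersection multiplicity*, Math. Scand. 34 (1974), 167–183.

[M] S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS 82, Amer. Math. Soc., 1993.

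[N] C. Negron, *Finite generation of cohomology for Drinfeld doubles of finite group schemes*, Selecta Math. 27 (2021); arXiv:2005.14106.

[NP] C. Negron and J. Pevtsova, *Support for integrable Hopf algebras via noncommutative hypersurfaces*, Int. Math. Res. Not. (2023).

[T] B. Totaro, *Cohomology of semidirect product groups*, J. Algebra 182 (1996), 469–475.
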